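\documentclass[oneside,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ur}{\mathbb{U}}
\newcommand{\Gu}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Class}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}
\title[Universal affine actions]{Universal affine actions of locally finite groups on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

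\begin{abstract}
We show that Hall's group has an affine isometric action on the Gurarij space which contains every affine isometric action of every countable locally finite group on every separable Banach space. The same holds within the class of $L_p$-spaces for each $1\leq p<\infty$. In particular, there is a universal unitary representation.

For Banach spaces the result is optimal among varieties of groups: it fails in every non-trivial proper variety. Torsion abelian groups nevertheless have a universal action on a metric space, and they have one on an $L_p$-space exactly when $p=2$. This answers several questions of Doucha.
\end{abstract}
\maketitle

\section*{Introduction}
Many classes of separable spaces have a universal member, and so does the class of countable locally finite groups. Doucha \cite{Do} found that the two kinds of universality can be combined. He constructed an isometric action of Hall's group on the Urysohn space $\Ur$ into which all isometric actions of countable locally finite groups on separable metric spaces embed, and he proved that local finiteness cannot be dropped. His method, the amalgamation of actions of finite groups, was extended to other distance sets and to relational structures by Etedadialiabadi, Gao, Le Ma\^itre and Melleray \cite{EGLM}.

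It was left open in \cite{Do} whether there is a universal affine action on a Banach space, a universal linear one, or a universal unitary representation. Our main result gives all three.

\begin{thm}\label{main}
Over the real or the complex scalars, Hall's group $G$ has
\begin{enumerate}
\item an affine isometric action on the Gurarij space $\Gu$ which is universal for affine isometric actions of countable locally finite groups on separable Banach spaces;
\item for each $1\leq p<\infty$, an affine isometric action on $L_p[0,1]$ which is universal for such actions on separable $L_p$-spaces.
\end{enumerate}
Universality means that for each action $H\curvearrowright Y$ in the class there are a monomorphism $\iota:H\to G$ and an affine isometric embedding $u$ of $Y$ with $u(hy)=\iota(h)u(y)$. The linear parts of these actions are universal in the same sense for linear isometric representations.
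\end{thm}

Part (1) implies the main theorem of \cite{Do}; see Remark \ref{implies}. Exact amalgamation fails for the class of actions that was proposed in \cite{Do} for this purpose (Remark \ref{noexact}). We show instead that actions of finite groups amalgamate with an arbitrarily small error, which is enough.

Doucha also proved that free actions of finite abelian groups on finite metric spaces do not amalgamate, and asked whether torsion abelian groups still have a universal action. The answer depends on the geometry.

\begin{thm}\label{abelian}
There is an action of $\bigoplus_\Nat\Rat/\Int$ on $\Ur$ which is universal for isometric actions of countable torsion abelian groups on separable metric spaces. The affine (or linear) isometric actions of these groups on separable $L_p$-spaces, $1\leq p<\infty$, have a universal member if and only if $p=2$.
\end{thm}

For general Banach spaces every group law is an obstruction.

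\begin{thm}\label{varieties}
Let $\mathcal V$ be a non-trivial variety of groups. The affine (or linear) isometric actions of countable locally finite groups from $\mathcal V$ on separable Banach spaces have a universal member if and only if $\mathcal V$ is the variety of all groups.
\end{thm}

Vershik's conjecture that Hall's group embeds densely in the isometry group of $\Ur$ was proved in \cite{EGLM}. Our construction gives the counterpart for Banach spaces, although finite-dimensional normed spaces do not have the Hrushovski property, as Kurka and Malicki showed \cite{KM}.

\begin{thm}\label{dense}
The actions in Theorem \ref{main} can be chosen to have dense image in the affine isometry groups of $\Gu$ and of $L_p[0,1]$, for the topology of pointwise convergence.
\end{thm}

\section{Preliminaries}
The scalar field $\K$ is $\mathbb R$ or $\mathbb C$. We write $\Class_\infty$ for the class of all separable Banach spaces. For $1\leq p<\infty$, we write $\Class_p$ for the class of separable spaces isometric to some $L_p(\mu)$, including the zero space.

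An action of $G$ on $X$ is denoted by $(G,X)$. It is always isometric, it is affine if $X$ is a Banach space, and it need not be faithful. An \emph{embedding} $(\iota,u):(H,Y)\to(G,X)$ consists of a monomorphism $\iota$ and an isometric map $u$, affine in the case of Banach spaces, such that $u(hy)=\iota(h)u(y)$. A member of a class of actions is \emph{universal} if all members embed into it. An embedding of affine actions induces a linear embedding of their linear parts. Hence it suffices to prove existence results for affine actions and non-existence results for linear ones. We change the origin of a Banach space freely. A finite group always has a fixed point, namely the barycentre of an orbit.

We shall use the following classical facts.

\begin{fact}[\cite{Ha}]\label{hall}
Hall's group is the unique countable locally finite group $G$ such that, for all finite groups $A\leq B$, every monomorphism $A\to G$ extends to a monomorphism $B\to G$.
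\end{fact}

\begin{fact}[\cite{Lu}, {\cite[Theorem 2.7]{GK}}]\label{gurarij}
The Gurarij space $\Gu$ is the unique separable Banach space such that, for all finite-dimensional $E\subseteq F$, every linear isometric embedding $E\to\Gu$ is a norm limit of restrictions of linear isometric embeddings $F\to\Gu$.
\end{fact}

\begin{fact}[\cite{La}]\label{lamperti}
Let $1\leq p<\infty$, $p\neq2$. A linear isometric embedding between $L_p$-spaces preserves disjointness of supports. A surjective linear isometry of $L_p$ of a standard probability space is a weighted composition with a non-singular automorphism.
\end{fact}

It follows that $\Class_p$ is closed under completed unions of increasing sequences. Indeed, for $p\neq2,\infty$, successive multiplications by unimodular functions turn the inclusions into lattice embeddings, so the limit is an abstract $L_p$-space.

\begin{fact}[\cite{Us}]\label{usp}
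Every action of a group on a separable metric space embeds into an action of the same group on $\Ur$.
\end{fact}

\begin{remark}\label{implies}
Let $H$ act on a separable metric space $Y$. The closed affine hull of the functions $d(y,\cdot)$ in the uniform distance is a translate of a separable Banach space. The group $H$ acts on it affinely, and it contains $Y$ equivariantly. Thus Theorem \ref{main}(1) and Fact \ref{usp} yield a universal action of Hall's group on $\Ur$.
\end{remark}

\section{Universal actions}
\subsection{Approximate amalgamation}
Fix $1\leq p\leq\infty$. A \emph{finite action} is an action of a finite group on a space from $\Class_p$. The space may be infinite-dimensional.

\begin{thm}\label{amal}
Let $(\iota_i,u_i):(A,Y_0)\to(B_i,Y_i)$, $i=1,2$, be embeddings of finite actions, let $S\subseteq Y_0$ be finite and let $\eps>0$. Then there are a finite action $(D,Z)$ and embeddings $(\kappa_i,v_i):(B_i,Y_i)\to(D,Z)$ such that $\kappa_1\iota_1=\kappa_2\iota_2$ and
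$$\|v_1u_1y-v_2u_2y\|\leq\eps\qquad(y\in S).$$
\end{thm}

In both parts of the proof we regard $A$ as a common subgroup of $B_1$ and $B_2$, and we assume that $S$ is non-empty and $A$-invariant.

For $p=\infty$ we take $D$ to be a large finite quotient of the free amalgam, as in \cite{Do}. We extend functionals along a large ball of the Bass--Serre tree and damp them slowly to zero.

\begin{proof}[Proof for $p=\infty$]
Let $o_i\in Y_i$ be fixed by $B_i$, and let $M$ bound $\|u_iy-o_i\|$ for $y\in S$ and $i=1,2$. As the harmonic series diverges, there are $R\in\Nat$ and numbers $1=c_0\geq c_1\geq\dots\geq c_R=0$ with
\begin{equation}\label{cutoff}
(2r+1)M(c_r-c_{r+1})\leq\eps\qquad(0\leq r<R).
\end{equation}
The group $\Gamma=B_1*_AB_2$ is residually finite \cite{Ba}. It acts on its locally finite Bass--Serre tree with finite stabilizers and two orbits of vertices. So it has a normal subgroup of finite index whose non-trivial elements move every vertex by more than $2R+1$. Let $D$ be the quotient. It contains $B_1$ and $B_2$ and is generated by them. Consider the graph with vertex set $D/B_1\sqcup D/B_2$ in which $gA\in D/A$ is an edge joining $gB_1$ to $gB_2$. Every ball of radius $R$ in this graph induces a tree.

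Let $\mathcal W$ be the set of pairs $w=(w_1,w_2)$ of functions $w_i:D\times Y_i\to\K$ such that, for all $g\in D$,
\begin{enumerate}[(i)]
\item $w_i(g,\cdot)$ is affine and $1$-Lipschitz;
\item $w_i(gb,y)=w_i(g,by)$ for $b\in B_i$ and $y\in Y_i$;
\item $|w_1(g,u_1y)-w_2(g,u_2y)|\leq\eps$ for $y\in S$.
\end{enumerate}

We claim that every affine $1$-Lipschitz $\phi:Y_i\to\K$ with $\phi(o_i)=0$ equals $w_i(1,\cdot)$ for some $w\in\mathcal W$. Say $i=1$. Put $w_1(b,y)=\phi(by)$ for $b\in B_1$, and proceed outwards through the ball of radius $R$ around the vertex $B_1$. Suppose that $w_j$ is defined on $gB_j$ and that the edge $gA$ leads outwards to $gB_k$. By the Hahn--Banach theorem there is an affine $1$-Lipschitz $\psi:Y_k\to\K$ with $\psi(u_ky)=w_j(g,u_jy)$ for all $y\in Y_0$. Put $w_k(gb,y)=\psi(by)$ for $b\in B_k$.

Now (i) and (ii) hold in the ball, and (iii) holds with no error on its edges. The number $w_j(g,o_j)$ depends only on the vertex $gB_j$. It vanishes at the centre and changes by at most $2M$ along an edge. Hence, on an edge between the spheres of radii $r$ and $r+1$, the common value in (iii) has modulus at most $(2r+1)M$. Multiply $w$ by $c_r$ on the sphere of radius $r$, and set it equal to zero outside the ball. By \eqref{cutoff} and $c_R=0$, the result lies in $\mathcal W$. This proves the claim.

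For $g\in D$ and $y\in Y_i$, let $[g,y]_i$ be the function $w\mapsto w_i(g,y)$ on $\mathcal W$. Since $B_1\cup B_2$ generates $D$, conditions (i)--(iii) show that any two of these functions have a bounded difference. Their closed affine hull $Z$ in the uniform distance is therefore a translate of a separable Banach space. The group $D$ permutes $\mathcal W$ by left translation, so it acts on $Z$ by affine isometries, with $h[g,y]_i=[hg,y]_i$. The maps $v_i(y)=[1,y]_i$ are affine and isometric by (i) and the claim. They are equivariant by (ii), and (iii) is the required estimate.
\end{proof}

For $p<\infty$ we reduce the problem to measure-preserving actions. The second step below is an approximate, finite-measure version of the skew product of Marrakchi and de la Salle \cite{MS}. The last step is a measurable form of Neumann's permutational product \cite{Ne}. For unitary representations, a closely related result is the density of finite representations in the unitary dual of a free group \cite{LS}.

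\begin{proof}[Proof for $p<\infty$]
A \emph{model} of $(B_i,Y_i)$ is a measure-preserving action of $B_i$ on a standard space $(\Omega_i,\mu_i)$ of finite non-zero measure, together with an equivariant affine isometric map $v_i:Y_i\to L_p(\Omega_i)$. A model gives a map
$$f_i=(v_iu_iy)_{y\in S}:\Omega_i\to\K^S,$$
which is $A$-equivariant when $A$ permutes the coordinates of $\K^S$. Let $\nu_i=(f_i)_*\mu_i$ be its law. For $\xi\in\K^S$ put $N(\xi)=\sum_{y,y'\in S}|\xi_y-\xi_{y'}|^p$. Then $N\nu_i$ is a finite measure on the set $\Xi$ of non-constant tuples.

Let $Q$ be the group of maps $q:t\mapsto a_qt+b_q$ of $\K$ with $a_q\neq0$. It acts diagonally and freely on $\Xi$, and $N(q\xi)=|a_q|^pN(\xi)$. The orbit space $\Pi$ is the projective space of $\K^S$ modulo constants.

\smallskip\noindent{\bf Step 1.} \emph{There are models for which $N\nu_1$ and $N\nu_2$ have the same image $\tau$ in $\Pi$.}

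For $p=2$, put the origin of $Y_i$ at a fixed point and take the Gaussian model, in which $v_i$ maps $Y_i$ linearly onto a space of centred Gaussian variables (circular ones if $\K=\mathbb C$). The joint law of the differences $v_iu_iy-v_iu_iy'$ is determined by their inner products, so it does not depend on $i$. This law determines the image of $N\nu_i$ in $\Pi$.

For $p\neq2$, take $\Omega_i=B_i\times[0,1]$ with the uniform probability measure and $v_i(y)(b,\cdot)=j_i(b^{-1}y)$, where $j_i:Y_i\to L_p[0,1]$ is a linear isometric embedding. Given a continuous function $\psi$ on $\Pi$, put $\Psi(\xi)=N(\xi)\psi(Q\xi)$ on $\Xi$ and $\Psi=0$ elsewhere. This function is continuous, and $\Psi(q\xi)=|a_q|^p\Psi(\xi)$. Write $Y_0=L_p(\mu_0)$ and let $T_i$ be the linear part of $v_iu_i$. Then
$$\int\Psi\,d\nu_i=\int\Psi\big((T_iy)_{y\in S}\big)\,d\mu_i=\int\Psi\big((y)_{y\in S}\big)\,d\mu_0 .$$
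The second equality holds for tuples of simple functions because $T_i$ preserves norms and disjointness (Fact \ref{lamperti}). It extends to all tuples by continuity. The right-hand side does not depend on $i$.

\smallskip\noindent{\bf Step 2.} \emph{For every $\delta>0$ there are models with $\|N\nu_1-N\nu_2\|<\delta$ in total variation.}

The group $Q$ is solvable, hence amenable. So it carries compactly supported probability measures $\rho_n$ with $\|\rho_nq-\rho_n\|\to0$ for all $q\in Q$, where $\rho_nq$ is the right translate. Replace the models of Step 1 by
$$\big(\Omega_i\times Q,\ \mu_i\otimes|a_q|^{-p}d\rho_n(q)\big),\qquad v_i'(y)(\omega,q)=q\big(v_i(y)(\omega)\big),$$
with $B_i$ acting on the first coordinate. These are models, and their laws satisfy $N\nu_i'=\int q_*(N\nu_i)\,d\rho_n(q)$. A Borel section identifies $\Xi$ with $Q\times\Pi$, where $Q$ acts by left multiplication. By dominated convergence,
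$$\|N\nu_i'-\rho_n\otimes\tau\|\leq\int\|\rho_nq-\rho_n\|\,d(N\nu_i)(q,\pi)\longrightarrow0 .$$

\smallskip\noindent{\bf Step 3.} \emph{There are models and $A$-equivariant maps $\tilde f_i:\Omega_i\to\K^S$ with equal laws such that each coordinate of $\tilde f_i-f_i$ has norm at most $\delta^{1/p}$.}

Start with the models of Step 2, and write $\nu_i=\nu_0+\eta_i$ with $\nu_0=\nu_1\wedge\nu_2$. These measures are $A$-invariant, and $\int N\,d\eta_i<\delta$. Replace $\Omega_i$ by $\Omega_i\times[0,1]$, and consider the $A$-invariant set
$$E_i=\{(\omega,t):t<(d\eta_i/d\nu_i)(f_i(\omega))\}.$$
The law of $f_i$ restricted to $E_i$ is $\eta_i$. Let $m(\xi)$ be the constant tuple whose value is the mean of $\xi$. Put $\tilde f_i=m\circ f_i$ on $E_i$ and $\tilde f_i=f_i$ elsewhere. The norm estimate follows from $|\xi_y-m(\xi)_y|^p\leq N(\xi)$.

Next adjoin to $\Omega_1$ a disjoint copy of $(\K^S,\eta_2)$ on which $B_1$ acts trivially. Extend every $v_1(y)$ to this copy by the same function, the mean of $\xi$, and put $\tilde f_1=f_1=m$ there. This is still a model. Adjoin $(\K^S,\eta_1)$ to $\Omega_2$ in the same way. Both $\tilde f_i$ now have the law $\nu_0+m_*\eta_1+m_*\eta_2$. In particular, the two spaces have the same total mass.

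\smallskip\noindent{\bf Step 4.} \emph{Construction of the finite group.}

Multiplying $\Omega_i$ by the probability space $B_i\times[0,1]$, we make the action free and the measure atomless. Take a set $J$ of size $|B_1||B_2|$ with free actions of $B_1$ and $B_2$ that agree on $A$. It exists because free $A$-sets of equal size are isomorphic. By choosing fundamental domains, we identify each $\Omega_i$, $B_i$-equivariantly, with $\Omega=J\times[0,1]$ carrying the same multiple of Lebesgue measure. Cut $\Omega$ into $n|J|$ equal intervals, and let $D_n$ be the finite group of all their permutations by translations. It contains $B_1$ and $B_2$.

We claim that for large $n$ some $\sigma\in D_n$ commuting with $A$ makes $\tilde f_1-\tilde f_2\circ\sigma^{-1}$ as small in $L_p$ as we wish. By rounding all coordinates with one finite-valued function, we may assume that the $\tilde f_i$ take values in a finite $A$-invariant set. Let $\Delta=J_0\times[0,1]$ be a fundamental domain for $A$. For each $A$-orbit $O$ of values, the two sets $\Delta\cap\tilde f_i^{-1}(O)$ have the same measure. So for large $n$ we can change the $\tilde f_i$ equivariantly on a set of small measure in such a way that they are constant on the intervals, and each orbit is taken on equally many intervals of $\Delta$ for $i=1,2$. Match these intervals, correct each match by an element of $A$ so that the values agree, and extend equivariantly. This defines $\sigma$.

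Finally put $D=D_n$ and $Z=L_p(\Omega)$. Embed $(B_1,Y_1)$ by the inclusion and $v_1$, and embed $(B_2,Y_2)$ by $b\mapsto\sigma b\sigma^{-1}$ and $\sigma v_2$. For small $\delta$ the required estimate holds.
\end{proof}

\begin{remark}\label{noexact}
The error cannot be removed for $p=\infty$, even for the finitely presented rational actions whose amalgamation is asked about in \cite[Section 4]{Do}. For $k=2,3$, let $B=\Int/k\Int$ act on the real space with basis $\{bx_1,bx_2:b\in B\}$ and norm
$$\Big\|\sum_b(\lambda_b\,bx_1+\mu_b\,bx_2)\Big\|=\max_b\max\Big\{\Big|\mu_b+\sum_{b'}\lambda_{b'}\Big|,\ \tfrac12|\lambda_b|\Big\}.$$
The two norms agree on the span of $x_1,x_2$. A functional $\phi$ of norm one with $\phi(x_1)=1$ is a convex combination of the functionals $\mu_b+\sum_{b'}\lambda_{b'}$. Hence $\phi(bx_1)=1$ for all $b$, and $\sum_b\phi(bx_2)=1$. Suppose that an exact amalgam over this span exists, with a finite group $D$ generated by the two cyclic groups, and take such a $\phi$ on it. By induction on word length, $\phi(gx_1)=1$ for all $g\in D$. The mean of $\phi(gx_2)$ over $D$ is then both $1/2$ and $1/3$.
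\end{remark}

\subsection{Proof of the main theorem}\label{construction}
For a finite group $B$, let $U_B=C(B\times[0,1])$ if $p=\infty$ and $U_B=L_p(B\times[0,1])$ otherwise, with $B$ acting by translation. Every finite action $(B,Y)$ embeds $B$-equivariantly into $U_B$ by $y\mapsto(j(b^{-1}y))_{b\in B}$, where $j$ is a linear isometric embedding of $Y$ into $C[0,1]$ or $L_p[0,1]$. Fix a countable dense subset of each $U_B$.

We build an increasing sequence of finite actions $(G_n,X_n)$, starting from the trivial group acting on a point, and we fix a countable dense subset of each $X_n$. A \emph{task} of stage $n$ consists of a subgroup $A\leq G_n$, an abstract finite group $B\geq A$, finite tuples $(x_l)$ in $X_n$ and $(y_l)$ in $U_B$ from the dense subsets, and a rational $r>0$. An extension of $(G_n,X_n)$ \emph{fulfils} the task if $(B,U_B)$ has an embedding $(\kappa,v)$ into it such that $\kappa$ is the identity on $A$ and $\|vy_l-x_l\|<r$ for all $l$.

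There are countably many tasks, so we can arrange that each task of stage $n$ is considered at some stage $m\geq n$. If some finite action extending $(G_m,X_m)$ fulfils the task under consideration, let $(G_{m+1},X_{m+1})$ be such an action. Otherwise change nothing. Put $G=\bigcup_nG_n$, and let $X\in\Class_p$ be the completion of $\bigcup_nX_n$.

\begin{lem}[Extension property]\label{ext}
Let $(\iota,u):(A,Y)\to(G_n,X_n)$ and $(\iota',u'):(A,Y)\to(B,Y')$ be embeddings of finite actions, let $S\subseteq Y$ be finite and let $\eps>0$. Then for some $m\geq n$ there is an embedding $(\kappa,v):(B,Y')\to(G_m,X_m)$ with $\kappa\iota'=\iota$ and $\|vu'y-uy\|<\eps$ for $y\in S$.
\end{lem}
\begin{proof}
We may assume that $Y'=U_B$. Take a task whose tuples are within $\eps/6$ of $(uy)_{y\in S}$ and $(u'y)_{y\in S}$, with $\eps/2<r<2\eps/3$. When this task is considered, Theorem \ref{amal} with error $\eps/6$ shows that it can be fulfilled. So it is fulfilled, and the error on $S$ is less than $r+\eps/3<\eps$.
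\end{proof}

Applying the lemma to trivial groups and $Y=X_n$ for large $n$, we obtain the following.
\begin{itemize}
\item[$(*)$] If $X\subseteq Z\in\Class_p$, then there are affine isometric embeddings of $Z$ into the spaces $X_m$ which move the points of a given finite subset of $X$ arbitrarily little.
\end{itemize}
If we include $0$ in the finite set and take linear parts, we get linear isometric embeddings $Z\to X$ with the same property.

\begin{proof}[Proof of Theorem \ref{main}]
Let $H$ act on $Y\in\Class_p$, where $H$ is the union of finite groups $\{1\}=H_0\leq H_1\leq\dots$, and let $(y_l)$ be dense in $Y$. Lemma \ref{ext}, applied over a one-point space, gives an embedding $(\iota_0,u_0)$ of $(H_0,Y)$ into some $(G_n,X_n)$. Applying it repeatedly to the inclusions $(H_k,Y)\to(H_{k+1},Y)$, we get embeddings $(\iota_k,u_k):(H_k,Y)\to(G_{n_k},X_{n_k})$ such that $\iota_{k+1}$ extends $\iota_k$ and
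$$\|u_{k+1}y_l-u_ky_l\|<2^{-k}\qquad(l\leq k).$$
The $u_k$ converge pointwise to an affine isometric map $u:Y\to X$. Put $\iota=\bigcup_k\iota_k$. For $h\in H$ we have $u_k(hy)=\iota(h)u_k(y)$ for all large $k$, so $(\iota,u)$ is an embedding. Thus $(G,X)$ is universal.

It remains to identify $G$ and $X$. Lemma \ref{ext} for one-point spaces, mapped to fixed points, shows that $G$ has the property in Fact \ref{hall}.

Let $p=\infty$. Given finite-dimensional $E\subseteq F$ with $E\subseteq X$, apply $(*)$ to the Banach space amalgam of $X$ and $F$ over $E$. By Fact \ref{gurarij}, $X=\Gu$. For $p=2$, the space $X$ is an infinite-dimensional Hilbert space.

For the remaining $p$ we must show that $X=L_p(\mu)$ has no atoms. Suppose that $e$ is the normalized indicator of an atom. In $Z=L_p([0,1],X)$ the constant function $e$ is a sum of two disjoint vectors of norm $2^{-1/p}$. By Fact \ref{lamperti}, every linear isometric $T:Z\to X$ then satisfies $\|Te-e\|\geq1-2^{-1/p}$. This contradicts $(*)$.
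\end{proof}

\subsection{Actions of abelian groups}
In this subsection we prove the positive statements of Theorem \ref{abelian}. Abelian groups are written additively.

\begin{thm}\label{abmetric}
Some action of $\bigoplus_\Nat\Rat/\Int$ on $\Ur$ is universal for actions of countable torsion abelian groups on separable metric spaces.
\end{thm}

The proof rests on an invariant which controls the failure of amalgamation, and on two lemmas about it.

\begin{defin}
Let an abelian group $B$ act on a metric space $Y$, let $A\leq B$ be finite and let $\bar y=(y_1,\dots,y_n)\in Y^n$, $n\geq1$. The \emph{profile} $P(B,A,\bar y)$ is the function which assigns to $m\geq1$, indices $i_1,j_1,\dots,i_m,j_m\leq n$ and $a\in A$ the number
$$\frac1m\inf\Big\{\sum_{l=1}^m d(y_{i_l},b_ly_{j_l}):\ b_l\in B,\ \sum_{l=1}^m b_l=a\Big\}.$$
Profiles are compared in the supremum distance.
\end{defin}

\begin{lem}\label{profile}
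Let a torsion abelian group $H$ act on $Y$, and fix $A$, $\bar y$ and $\eps>0$. There is a finite group $B_0$ with $A\leq B_0\leq H$ such that, whenever $B_0\leq B\leq H$,
$$P(H,A,\bar y)\leq P(B,A,\bar y)\leq P(H,A,\bar y)+\eps .$$
\end{lem}
\begin{proof}
The first inequality is clear. Choose $h_{ij}\in H$ such that $d(y_i,h_{ij}y_j)$ is within $\eps/2$ of $\inf_hd(y_i,hy_j)$. These elements and $A$ generate a finite group $C$. Let $\Delta$ be the diameter of $C\{y_1,\dots,y_n\}$. Taking $b_l=h_{i_lj_l}$ for $l<m$ and $b_m=a-\sum_{l<m}b_l$, we see that $P(C,A,\bar y)\leq P(H,A,\bar y)+\eps/2+\Delta/m$. Only finitely many arguments of the profile have $m<2\Delta/\eps$. Adjoin to $C$ an almost optimal choice of the $b_l$ for each of them.
\end{proof}

A \emph{tree of actions} is a countable tree with the following data. Each vertex $t$ carries an action of a finite abelian group $B_t$ on a non-empty finite metric space $Y_t$. Each edge $e=\{s,t\}$ carries a group $A_e$ embedded into $B_s$ and $B_t$, non-empty tuples $\bar y^{e,s}$ in $Y_s$ and $\bar y^{e,t}$ in $Y_t$ of the same length, and a number $\eps_e>0$. We require that
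\begin{equation}\label{admissible}
\|P(B_s,A_e,\bar y^{e,s})-P(B_t,A_e,\bar y^{e,t})\|_\infty\leq2\eps_e .
\end{equation}
Let $G$ be the quotient of $\bigoplus_tB_t$ in which the two copies of each $A_e$ are identified. It is obtained by successive pushouts of monomorphisms of abelian groups. Hence each $B_t$ embeds into $G$, and the subgroups generated by the vertex groups on the two sides of an edge $e$ intersect in $A_e$.

\begin{lem}\label{glue}
There are an action of $G$ on a complete separable metric space $X$ and $B_t$-equivariant isometric maps $u_t:Y_t\to X$ such that $d(u_sy_i^{e,s},u_ty_i^{e,t})\leq\eps_e$ for all edges $e=\{s,t\}$ and all $i$.
\end{lem}
\begin{proof}
On $G\times\bigsqcup_tY_t$ we allow two kinds of steps. An \emph{inner step} goes from $(g,y)$ to $(g+b,y')$, where $y,y'\in Y_t$ and $b\in B_t$, and costs $d(y,by')$. A \emph{crossing} goes from $(g,y_i^{e,s})$ to $(g,y_i^{e,t})$ and costs $\eps_e$. The infimum of the costs of paths is a $G$-invariant pseudometric. Let $X$ be the associated complete metric space, and put $u_t(y)=(0,y)$. This map is equivariant, since the step from $(0,by)$ to $(b,y)$ costs nothing.

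It remains to show that a path from $(0,y)$ to $(0,y')$, with $y,y'\in Y_{t_0}$, costs at least $d(y,y')$. We use induction on the size of the subtree that it visits. If it visits only $t_0$, this is the triangle inequality. Otherwise let $t\neq t_0$ be a leaf of that subtree, attached by $e=\{s,t\}$. After merging inner steps, we may assume that each of the $m$ visits to $t$ consists of a crossing, one inner step from $y^{e,t}_{i_l}$ to $y^{e,t}_{j_l}$ with increment $c_l\in B_t$, and a crossing back. All increments of the path add up to zero, so $a=\sum_lc_l$ lies in $A_e$. By \eqref{admissible} there are $b_l\in B_s$ with $\sum_lb_l=a$ and
$$\sum_ld(y^{e,s}_{i_l},b_ly^{e,s}_{j_l})\leq\sum_ld(y^{e,t}_{i_l},c_ly^{e,t}_{j_l})+2m\eps_e .$$
The right-hand side is the total cost of the visits. Replace the $l$-th visit by the inner step in $Y_s$ with increment $b_l$, keeping all other increments. The new path has the same endpoints, costs no more, and avoids $t$.
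\end{proof}

\begin{proof}[Proof of Theorem \ref{abmetric}]
We use only rational distances and rational $\eps_e$, so that there are countably many types of vertices and edges. Let the root be the trivial group acting on a point. Give each vertex one child for every choice of an edge and a neighbour satisfying \eqref{admissible}. Let $(G,X)$ be the action from Lemma \ref{glue}. Every type of vertex occurs next to the root, because the profile of a single point over $A=0$ is zero.

Let $(H,Y)$ be given. Write $H$ as the union of finite groups $A_1\leq A_2\leq\dots$, take a dense sequence $(y_i)$ in $Y$, and put $\bar y^k=(y_1,\dots,y_k)$. Choose an increasing sequence of finite groups $B_k$ as in Lemma \ref{profile} for $A_k$, $\bar y^k$ and $2^{-k}$. Equip $Y_k=B_k\{y_1,\dots,y_k\}$ with the invariant rational metric $d_k=2^{-k}\lceil2^kd\rceil$. Compute $P(B_k,A_k,\bar y^k)$ in $Y_k$ and $P(B_{k+1},A_k,\bar y^k)$ in $Y_{k+1}$. Both lie between $P(H,A_k,\bar y^k)$ and $P(H,A_k,\bar y^k)+2\cdot2^{-k}$.

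So the vertices $(B_k,Y_k)$ and the edges $(A_k,\bar y^k,2^{-k})$ occur along a branch of the tree. We obtain embeddings $(\kappa_k,u_k):(B_k,Y_k)\to(G,X)$ with $\kappa_{k+1}=\kappa_k$ on $A_k$ and $d(u_ky_i,u_{k+1}y_i)\leq2^{-k}$ for $i\leq k$. Put $\iota=\bigcup_k\kappa_k|_{A_k}$ and $x_i=\lim_ku_ky_i$. Then
$$d(x_i,\iota(h)x_j)=\lim_kd_k(y_i,hy_j)=d(y_i,hy_j).$$
Thus $hy_i\mapsto\iota(h)x_i$ extends to an equivariant isometric embedding of $Y$.

Condition \eqref{admissible} always holds for large $\eps_e$. Hence every finite abelian extension of every $B_t$ is realized in $G$, and $G$ is divisible. It is a countable torsion group containing $\bigoplus_\Nat\Rat/\Int$, so it is isomorphic to that group. Fact \ref{usp} finishes the proof.
\end{proof}

\begin{prop}\label{abhilbert}
The affine actions of countable torsion abelian groups on separable Hilbert spaces have a universal member.
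\end{prop}
\begin{proof}
A real action embeds into its complexification, so we may assume that $\K=\mathbb C$. Write $H^\circ=\widehat H\setminus\{1\}$. Call a Radon measure $\nu$ on $H^\circ$ \emph{rational} if it is rational on compact open sets. Put
$$X_\nu=\big(e_1+L_2(H^\circ,\nu;\ell_2)\big)\times\ell_2,$$
where $e_1$ is a constant unit vector. Let $h\in H$ act on the first factor by multiplication by $\chi\mapsto\chi(h)$, and trivially on the second. This is well defined because $\chi(h)-1$ has compact support in $H^\circ$. An \emph{embedding} of $(H,\nu)$ into $(G,\mu)$ is a monomorphism $\iota$ such that $\hat\iota_*\mu=\nu$ on $H^\circ$. It induces an embedding of actions $X_\nu\to X_\mu$, given by $(e_1+f,x)\mapsto(e_1+f\circ\hat\iota,x)$ with $f(1)=0$.

Finite abelian groups with rational measures amalgamate. Indeed, a character of the pushout of $(B_1,\mu_1)$ and $(B_2,\mu_2)$ over $(A,\mu_0)$ is a pair $(\chi_1,\chi_2)$ with a common restriction $\chi$. If $\chi\neq1$, give it the mass $\mu_1(\chi_1)\mu_2(\chi_2)/\mu_0(\chi)$, where $0/0=0$. Over $\chi=1$, give $(\chi_1,1)$ the mass $\mu_1(\chi_1)$, give $(1,\chi_2)$ the mass $\mu_2(\chi_2)$, and give the other pairs no mass. The trivial group embeds into every member of this countable class. By Fra\"iss\'e's theorem there is a pair $(G,\mu)$ into which every countable torsion abelian group with a rational measure embeds.

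It remains to embed a given action $(H,Y)$ into some $X_\nu$ with $\nu$ rational. On the invariant vectors of the linear part, $H$ acts by translations, hence trivially. By the spectral theorem, their orthogonal complement embeds into $L_2(H^\circ,\lambda;\ell_2)$ for a finite measure $\lambda$. The cocycle $b$ satisfies $(\chi(g)-1)b(h)=(\chi(h)-1)b(g)$. So $b(h)=(\chi(h)-1)F$ for one locally square-integrable function $F$, and $y\mapsto F+y$ embeds this part of the action into $F+L_2(H^\circ,\lambda;\ell_2)$.

We may change $F$ by any square-integrable function. First make it nowhere zero, and put $\nu=\|F\|^2\lambda$. Then partition $H^\circ$ into compact open sets. On each of them, $\nu$ can be made rational by multiplying it by a density uniformly as close to $1$ as we wish. To do so, adjust the masses successively along refining finite clopen partitions, preserving the masses already fixed. Thus a further square-integrable change of $F$ makes $\nu$ rational. Now divide by $\|F\|$ and apply a measurable field of unitaries taking $F/\|F\|$ to $e_1$. This identifies $F+L_2(\lambda;\ell_2)$ with $e_1+L_2(\nu;\ell_2)$.
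\end{proof}

\subsection{Non-universality results}
A non-trivial variety contains a non-trivial finite group. So Theorem \ref{varieties} follows from Theorem \ref{main} and the next result.

\begin{thm}\label{law}
Let $G$ be a non-trivial countable locally finite group which satisfies a non-trivial law. There is a countable locally finite group $H$ in the variety generated by $G$ such that no linear action of $G$ on a separable Banach space contains all linear actions of $H$ on separable Banach spaces.
\end{thm}

We construct continuum many representations with marked vectors and show that their marked vectors stay apart in any representation of $G$. This use of expanders follows the non-separability arguments for operator spaces of Junge and Pisier \cite{JP} and Ozawa \cite{Oz}. We first put the law into a rigid form.

Words are not assumed to be reduced. A word $W'$ \emph{refines} $W$ if $W$ is obtained from $W'$ by identifying variables. The refinement is \emph{proper} if $W'$ has more variables than $W$.

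\begin{lem}\label{rigid}
The group $G$ satisfies a law $W=W_1\cdots W_n$, with $n\geq4$ even, such that no proper refinement of $W$ is a law of $G$ and the following holds for two variables $\xi,\eta$. For odd $j$ the word $W_j$ contains $\eta$ but not $\xi$, and for even $j$ it contains $\xi$ but not $\eta$.
\end{lem}
\begin{proof}
Let $e\neq1$ be the exponent of $G$, with $e=0$ if it is infinite. Let $\Phi$ be the free product of countably many copies of $\Int/e\Int$, one for each variable. It contains a non-abelian free group. Substituting words into a non-trivial law, we therefore get a law of $G$ which represents a non-trivial element of $\Phi$. Among its refinements that are laws of $G$, choose $W$ with the most variables. It is still non-trivial in $\Phi$.

Suppose that no two variables occur in $W$ in the order $\eta\dots\xi\dots\eta\dots\xi$. Then a variable whose first and last occurrences are closest occupies consecutive positions. Its exponent sum is divisible by $e$, so deleting it does not change the value in $\Phi$. Repeating this gives $W=1$ in $\Phi$, a contradiction. So two variables do occur in that order, and a cyclic permutation of $W$ has the required form.
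\end{proof}

Let $\Sigma\ni1$ be a finite generating set of $\SL_3(\Int)$. This group acts by left multiplication on $V_k=\SL_3(\F_{p_k})$, where $p_k$ is the $k$-th prime. Put $V=\bigsqcup_kV_k$, and fix $f:V\to\{\pm1\}$ with mean zero on each $V_k$.

\begin{lem}\label{flow}
There is $M$ such that for all $k\neq l$ there are functions $F_a:V_k\times V_l\to[-M,M]$, $a\in\Sigma$, with
$$\sum_aF_a(av,w)=f(v)f(w),\qquad\sum_aF_a(v,a^{-1}w)=0 .$$
\end{lem}
\begin{proof}
The groups $V_k\times V_l$ are quotients of $\SL_3(\Int)$, which has property (T). So their Cayley graphs are expanders \cite[Chapter 3]{Lub}. Equivalently, for one constant $C$ and all real functions $\phi$ on $V_k\times V_l$,
$$\min_{t\in\mathbb R}\|\phi-t\|_1\leq C\sum_{a\neq1}\|a\phi-\phi\|_1 .$$
Thus $(a\phi-\phi)_{a\neq1}\mapsto\langle\phi,f\otimes f\rangle$ is a well-defined functional of norm at most $C$. By the Hahn--Banach theorem there are functions $R_a$, $a\neq1$, bounded by $C$, with $\sum_{a\neq1}(R_a(av,aw)-R_a(v,w))=f(v)f(w)$. Put $R_1=-\sum_{a\neq1}R_a$ and $F_a(v,w)=R_a(v,aw)$.
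\end{proof}

\begin{proof}[Proof of Theorem \ref{law}]
Take $W$ from Lemma \ref{rigid}. Up to renaming it has finitely many proper refinements, so some finite subgroup $G_0\leq G$ satisfies none of them. Let $H$ be the free group of the variety generated by $G_0$, with free generators the elements of $V$ and the variables of $W$ other than $\xi,\eta$. We call the latter generators \emph{constants}. The group $H$ is locally finite, as is every group in a variety generated by a finite group. For $t\in V$, let $s_j(t)\in H$ be $W_j$ with $t$ substituted for $\xi$ or $\eta$.

\smallskip\noindent{\bf The representations.}
Fix a non-constant $z\in2^\Nat$, and put $V^i=\bigcup_{z(k)=i}V_k$ for $i=0,1$. Below, $v$ ranges over $V^0$ and $w$ over $V^1$. The index $t_j$ ranges over $V^1$ for odd $j$ and over $V^0$ for even $j$. By the choice of $H$,
\begin{equation}\label{rigidity}
s_1(t_1)\cdots s_n(t_n)=1\iff t_1=t_3=\cdots\ \text{ and }\ t_2=t_4=\cdots .
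\end{equation}
In particular, $s_1$ is injective on $V^1$. We define finitely many \emph{marked} functions on $H$:
\begin{itemize}
\item the constant function $\one$ and the indicator $\delta$ of the identity;
\item the indicators $\chi$ of $\{s_1(w):w\in V^1\}$ and $\chi'$ of $\{s_n(v)^{-1}:v\in V^0\}$;
\item the function $y$ equal to $f(w)$ at $s_1(w)$ and to zero elsewhere;
\item for $a\in\Sigma$ and $2\leq j\leq n-2$, with $\sup\emptyset=-M$, the function
$$x_{a,j}(g)=\sup\{F_a(t_2,t_1):g=s_1(t_1)\cdots s_j(t_j)\}.$$
\end{itemize}
At the product of the first $j$ factors of $s_1(w)s_2(v)\cdots s_{n-1}(w)s_n(v)$, the value of $x_{a,j}$ is $F_a(v,w)$. Indeed, multiply any representation $s_1(t_1)\cdots s_j(t_j)$ of this element by the remaining $n-j\geq2$ factors. Then \eqref{rigidity} gives $t_1=w$ and $t_2=v$.

Let $H$ act on $\ell_\infty(H)$ by $(hx)(g)=x(gh)$, and let $Y_z$ be the closed invariant subspace generated by the marked functions. Put $K=M|\Sigma|$. The following inequalities hold pointwise:
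\begin{align}
\sum_as_2(av)\,x_{a,2}&\geq f(v)\,y-K(\one-\chi),\label{ia}\\
s_{j+1}(t_{j+1})\,x_{a,j+1}&\geq x_{a,j}\qquad(2\leq j<n-2),\label{ib}\\
\sum_as_{n-1}(a^{-1}w)^{-1}x_{a,n-2}&\leq K(\one-\chi'),\label{ic}\\
s_n(v)^{-1}\chi'&\geq\delta.\label{id}
\end{align}
Here \eqref{ib} and \eqref{id} follow from the definitions. On the supports of $\chi$ and $\chi'$ respectively, \eqref{ia} and \eqref{ic} are the identities of Lemma \ref{flow}. Elsewhere they follow from $|x_{a,j}|\leq M$.

\smallskip\noindent{\bf Two close representations.}
Suppose that every $(H,Y_z)$ has a linear embedding $(\iota_z,u_z)$ into one linear action $(G,X)$ with $X$ separable. Let $\eps>0$. Since $G$ is countable and $X$ is separable, there are $z\neq z'$ such that $\iota_z$ and $\iota_{z'}$ agree on the constants and the images of corresponding marked functions are within $\eps$ of each other. We may assume that $z(k)=0$ and $z'(k)=1$ for some $k$.

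Let $\phi\in X^*$ have norm one and satisfy $\phi(u_{z'}x)=x(1)$ for $x\in Y_{z'}$. For a marked function $x$ and $g\in G$, put $x[g]=\operatorname{Re}\phi(gu_{z'}x)$. Using the corresponding function for $z$ changes this number by at most $\eps$. The constants in $O(\eps)$ below depend only on $n$, $M$ and $|\Sigma|$.

Let $g$ be a product of at most $n$ elements of $\iota_zH\cup\iota_{z'}H$, and let $\zeta\in\{z,z'\}$. Each factor of $g$ moves $u_\zeta\one$ by at most $2\eps$, so $\phi(gu_\zeta\one)=1+O(\eps)$. If $x\in Y_\zeta$ and $0\leq x\leq c$, then $\|c\one-x\|\leq c$, and hence $\operatorname{Re}\phi(gu_\zeta x)\geq-cO(\eps)$. Therefore each of \eqref{ia}--\eqref{id} for $\zeta$ can be \emph{applied at $g$}: it stays true up to $O(\eps)$ when every term $hx$ is replaced by $x[g\iota_\zeta(h)]$.

\smallskip\noindent{\bf The contradiction.}
From now on $v,w\in V_k$. Put $\sigma_j=\iota_z\circ s_j$ for even $j$ and $\sigma_j=\iota_{z'}\circ s_j$ for odd $j$. Define
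$$\Theta_a(v,w)=x_{a,2}[\sigma_1(w)\sigma_2(v)].$$
We have $y[\sigma_1(w)]=f(w)$ and $\chi[\sigma_1(w)]=1$. So \eqref{ia} for $z$, with $v=w$ and applied at $\sigma_1(w)$, gives
\begin{equation}\label{lower}
\sum_a\Theta_a(aw,w)\geq1-O(\eps).
\end{equation}
Since $W$ is a law of $G$ and the two embeddings agree on the constants,
$$\sigma_1(w)\sigma_2(v)\cdots\sigma_{n-2}(v)=\sigma_n(v)^{-1}\sigma_{n-1}(w)^{-1}.$$
Applying \eqref{ib} along the left-hand side, alternately for $z'$ and $z$, we get
$$\Theta_a(v,w)\leq x_{a,n-2}[\sigma_n(v)^{-1}\sigma_{n-1}(w)^{-1}]+O(\eps).$$
By \eqref{id} for $z$, applied at $1$, we have $\chi'[\sigma_n(v)^{-1}]\geq1-O(\eps)$. So \eqref{ic} for $z'$, with $w=v$ and applied at $\sigma_n(v)^{-1}$, gives
\begin{equation}\label{upper}
\sum_a\Theta_a(v,a^{-1}v)\leq O(\eps).
\end{equation}
The left-hand sides of \eqref{lower} and \eqref{upper} have the same mean over $V_k$. This is impossible for small $\eps$.
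\end{proof}

The next result completes the proof of Theorem \ref{abelian}.

\begin{thm}\label{ablp}
Let $1\leq p<\infty$, $p\neq2$. No linear action of an abelian group on a separable $L_p$-space contains all linear actions of $\bigoplus_\Nat\Int/2\Int$ on separable $L_p$-spaces.
\end{thm}

Here linear codes replace the expanders. Let now $V_k=\F_2^k$, and let $\alpha_k$ be a $k\times k$ matrix over $\F_2$ with irreducible characteristic polynomial. Consider the equation
\begin{equation}\label{sylv}
\beta(\alpha_kb,c)+\beta(b,\alpha_l^Tc)=b_1c_1
\end{equation}
for a bilinear form $\beta$ on $V_k\times V_l$. In matrices it is the Sylvester equation $\alpha_k^T\beta+\beta\alpha_l^T=e_1e_1^T$. For $k\neq l$ it has a solution $\beta_{kl}$, because the characteristic polynomials are coprime. For $k=l$ it has none, as we see by taking traces.

We define two sets of affine maps $\omega:V_k\to\F_2^3$. Write $(\lambda_1,\lambda_2,\lambda_3)$ for the linear part of $\omega$, and put
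\begin{align*}
R_k&=\{\omega:\ \lambda_3=0\text{ and }\lambda_1(\alpha_kb)+\lambda_2(b)=b_1\omega_3(0)\text{ for all }b\},\\
C_k&=\{\omega:\ \lambda_3(c)=c_1\text{ and }\lambda_2(c)=\lambda_1(\alpha_k^Tc)\text{ for all }c\}.
\end{align*}
The set $R_k$ is a linear space and $C_k$ is a non-empty affine space. Both are invariant under translations of $V_k$. The proof of the next lemma uses the self-correction argument from linearity testing \cite{BLR}.

\begin{lem}\label{codes}
Let $F,F':V_k\times V_k\to\F_2^3$. If all rows $F(\cdot,c)$ lie in $R_k$ and all columns $F'(b,\cdot)$ lie in $C_k$, then $F$ and $F'$ differ in at least $1/100$ of the entries.
\end{lem}
\begin{proof}
Suppose not. Call $c$ \emph{good} if $F(\cdot,c)$ and $F'(\cdot,c)$ differ in less than $1/8$ of the entries. At least $92/100$ of all $c$ are good. If four good elements add up to zero, then the corresponding rows of $F'$ add up to zero. The sum of the corresponding rows of $F$ is then an affine map vanishing on more than half of $V_k$, so it is zero.

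Hence $L(c)=F(\cdot,c'+c)-F(\cdot,c')$ does not depend on the choice of $c'$ with $c'$ and $c'+c$ good. The map $L$ is additive, since for any $c,c''$ we can find $c'$ with $c'$, $c'+c$ and $c'+c+c''$ all good. So there is an array $P$, affine in each variable and with rows in $R_k$, which agrees with $F$ on the good rows.

The array $P$ differs from $F'$ in less than $9/100$ of the entries. For more than half of all $b$, the affine maps $P(b,\cdot)$ and $F'(b,\cdot)$ therefore agree on more than half of $V_k$, and so they are equal. The set of $b$ with $P(b,\cdot)\in C_k$ is an affine subspace, so it is all of $V_k$.

Let $\beta_1,\beta_2$ be the bilinear parts of the first two coordinates of $P$. The columns give $\beta_2(b,c)=\beta_1(b,\alpha_k^Tc)$ and $P_3(0,c)-P_3(0,0)=c_1$. The rows then give $\beta_1(\alpha_kb,c)+\beta_2(b,c)=b_1c_1$. Thus $\beta_1$ solves \eqref{sylv} with $k=l$, a contradiction.
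\end{proof}

\begin{proof}[Proof of Theorem \ref{ablp}]
Put $H=\bigoplus_kV_k$. For $z\in2^\Nat$, let $\Omega_z$ be the compact shift-invariant set of maps $H\to\F_2^3$ whose restriction to each coset of $V_k$ lies in $R_k$ if $z(k)=0$ and in $C_k$ if $z(k)=1$. It is non-empty, because it contains the map
$$(h^k)_k\mapsto\Big(\sum_{k,l}\beta_{kl}(h^k,h^l),\ \sum_{k,l}\beta_{kl}(h^k,\alpha_l^Th^l),\ \sum_lh^l_1\Big),$$
where the sums run over $z(k)=0$ and $z(l)=1$. As $H$ is amenable, $\Omega_z$ carries an invariant probability measure. For $s\in\F_2^3$, let $x_s\in L_p(\Omega_z)$ be the indicator of the set of maps with value $s$ at $0$.

Suppose that all $(H,L_p(\Omega_z))$ have linear embeddings $(\iota_z,u_z)$ into a linear action of an abelian group $G$ on $L_p(\Omega,\mu)$, where $\mu$ is a standard probability measure. Let $\eps=1/400$. Since $L_1(\mu)$ is separable, there are $z\neq z'$ such that the measures $m_s=|u_zx_s|^p\mu$ and $m_s'=|u_{z'}x_s|^p\mu$ satisfy $\sum_s\|m_s-m'_s\|<\eps$. Say $z(k)=0$ and $z'(k)=1$.

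By Fact \ref{lamperti}, the finite group of elements $g_{b,c}=\iota_z(b)\iota_{z'}(c)$, with $b,c\in V_k$, acts non-singularly on $\Omega$, and $g_*(|x|^p\mu)=|gx|^p\mu$. The probability measures $m=\sum_sm_s$ and $m'=\sum_sm'_s$ are invariant under $\iota_z(V_k)$ and $\iota_{z'}(V_k)$ respectively. These groups commute, so $\|(g_{b,c})_*m-m\|<2\eps$.

The $m_s$ are mutually singular, so there is $\xi:\Omega\to\F_2^3$ with $\xi=s$ almost everywhere for $m_s$. The map $E\mapsto\operatorname{supp}(u_z\one_E)$ is an equivariant Boolean homomorphism from the measure algebra of $\Omega_z$ to that of $(\Omega,m)$. Hence the map $b\mapsto\xi(\iota_z(b)\omega)$ lies in $R_k$ for $m$-almost every $\omega$. Define $\xi'$ in the same way. Then the map $c\mapsto\xi'(\iota_{z'}(c)\omega)$ lies in $C_k$ for $m'$-almost every $\omega$.

Let $T$ be the set of $\omega$ which have both properties and satisfy $\xi(\omega)=\xi'(\omega)$. It carries all the measures $m_s\wedge m_s'$, so $m(T)>1-\eps$. Therefore $m(g_{b,c}^{-1}T)>1-3\eps$ for all $b,c$. By averaging, some $\omega$ satisfies $g_{b,c}\omega\in T$ for more than $1-3\eps$ of the pairs $(b,c)$.

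Consider the arrays $F(b,c)=\xi(g_{b,c}\omega)$ and $F'(b,c)=\xi'(g_{b,c}\omega)$. They agree at these pairs. Every row of $F$ containing such a pair lies in $R_k$, and every column of $F'$ containing one lies in $C_k$. Replace the other rows of $F$ and columns of $F'$ by arbitrary elements of $R_k$ and $C_k$. The resulting arrays contradict Lemma \ref{codes}.
\end{proof}

\section{Density of the action}
We return to the action $(G,X)$ of Section \ref{construction}, for any $1\leq p\leq\infty$. Its extension property concerns only finite groups. To reach an arbitrary isometry, we write it as a product of involutions of a larger space.

\begin{proof}[Proof of Theorem \ref{dense}]
Every translation is a product of two point reflections. So it suffices to approximate a surjective affine isometry $\theta$ of $X$ with a fixed point $o$, on a finite set $S\subseteq X$. Embed $X$ into $Z=X\oplus_pX$ by $x\mapsto(x,o)$. The isometric involutions
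$$\sigma_1(x,y)=(y,x),\qquad\sigma_2(x,y)=(\theta y,\theta^{-1}x)$$
of $Z$ satisfy $\sigma_2\sigma_1(x,o)=(\theta x,o)$. By $(*)$ there is an affine isometric $v:Z\to X_m$ with $\|v(x,o)-x\|<\eps$ for $x\in S\cup\theta S$. Put $T=(S\times\{o\})\cup(\{o\}\times S)$.

Apply Lemma \ref{ext} to $v$, with $A$ trivial and $B=\Int/2\Int$ acting on $Z$ through $\sigma_i$. We get $g_i\in G$ and an embedding $v_i:Z\to X$ which is within $\eps$ of $v$ on $T\cup\sigma_iT$ and satisfies $g_iv_i=v_i\sigma_i$. Hence $\|g_ivt-v\sigma_it\|<2\eps$ for $t\in T$. It follows that $\|g_2g_1x-\theta x\|<6\eps$ for $x\in S$.
\end{proof}

Hall's group is simple, so passing to linear parts also embeds it densely into the linear isometry groups of $\Gu$ and $L_p[0,1]$.

\section{Open problems about varieties and uniformly convex spaces}
Theorem \ref{varieties} covers all varieties for Banach spaces. For metric spaces and $L_p$-spaces, only the variety of all groups and that of all abelian groups are settled here.

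\begin{question}
Is there a proper variety containing a non-abelian finite group whose countable locally finite members have a universal action on a separable metric space, or a universal unitary representation?
\end{question}

Our two proofs of Theorem \ref{amal} rely on supremum norms and on the structure of $L_p$-isometries respectively. Neither applies to general uniformly convex spaces.

\begin{question}
In Theorem \ref{amal} for $p=\infty$, suppose that $Y_1$ and $Y_2$ are uniformly convex. Can $Z$ be chosen uniformly convex, with a modulus depending only on those of $Y_1$ and $Y_2$?
\end{question}

\begin{thebibliography}{99}
\bibitem{Ba} G. Baumslag, \emph{On the residual finiteness of generalised free products of nilpotent groups}, Trans. Amer. Math. Soc. 106 (1963).
\bibitem{BLR} M. Blum, M. Luby, R. Rubinfeld, \emph{Self-testing/correcting with applications to numerical problems}, J. Comput. System Sci. 47 (1993).
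\bibitem{Do} M. Doucha, \emph{Universal actions and representations of locally finite groups on metric spaces}, Israel J. Math. (2019); arXiv:1612.09448.
\bibitem{EGLM} M. Etedadialiabadi, S. Gao, F. Le Ma\^itre, J. Melleray, \emph{Dense locally finite subgroups of automorphism groups of ultraextensive spaces}, Adv. Math. 391 (2021); arXiv:2004.14138.
\bibitem{GK} J. Garbuli\'nska, W. Kubi\'s, \emph{Remarks on Gurari\u\i\ spaces}, Extracta Math. 26 (2011).
\bibitem{Ha} P. Hall, \emph{Some constructions for locally finite groups}, J. London Math. Soc. 34 (1959).
\bibitem{JP} M. Junge, G. Pisier, \emph{Bilinear forms on exact operator spaces and $B(H)\otimes B(H)$}, Geom. Funct. Anal. 5 (1995).
\bibitem{KM} O. Kurka, M. Malicki, \emph{The rational Gurarii space and its linear isometry group}, arXiv:2501.17730.
\bibitem{La} J. Lamperti, \emph{On the isometries of certain function-spaces}, Pacific J. Math. 8 (1958).
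\bibitem{Lub} A. Lubotzky, \emph{Discrete groups, expanding graphs and invariant measures}, Birkh\"auser, 1994.
\bibitem{LS} A. Lubotzky, Y. Shalom, \emph{Finite representations in the unitary dual and Ramanujan groups}, Contemp. Math. 347 (2004).
\bibitem{Lu} W. Lusky, \emph{The Gurarij spaces are unique}, Arch. Math. 27 (1976).
\bibitem{MS} A. Marrakchi, M. de la Salle, \emph{Isometric actions on $L_p$-spaces: dependence on the value of $p$}, Compos. Math. 159 (2023); arXiv:2001.02490.
\bibitem{Ne} B. H. Neumann, \emph{Permutational products of groups}, J. Austral. Math. Soc. 1 (1960).
\bibitem{Oz} N. Ozawa, \emph{An application of expanders to $B(H)\otimes B(H)$}, arXiv:math/0110151.
\bibitem{Us} V. V. Uspenskij, \emph{On the group of isometries of the Urysohn universal metric space}, Comment. Math. Univ. Carolin. 31 (1990).
\end{thebibliography}
\end{document}
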